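\documentclass[nofootinbib,prd]{revtex4}
\usepackage{amsmath,amssymb}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\la{\langle}
\def\ra{\rangle}
\def\bJ{{\mathbf J}}
\def\bn{{\mathbf n}}
\def\ch{{\cal H}}
\def\EE{{\mathbb E}}

\begin{document}
\title{Entangled quantum tetrahedra and their classical limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Averaging over $N$ independent quantum tetrahedra with face areas of order $J$ gives dihedral angles with a mean square error of order $1/(NJ)$. We show that entangling tetrahedra with their mirror images reduces the error to order $(NJ)^{-4/3}$. Away from the shape of maximal volume no state of semiclassical tetrahedra does better. The leading coefficient is found exactly, and an unbiased joint measurement attains the rate. For regular tetrahedra the optimal rate is $(NJ)^{-8/5}$. Under regular subdivision of a generic tetrahedron the optimal error falls as the inverse square of the surface area, so the averaged angles cannot converge exponentially.
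\end{abstract}

\maketitle

\section{Introduction}

In loop quantum gravity a spin network carries areas on its links and shapes on its nodes. A four-valent node is a quantum tetrahedron \cite{tetra}. Its four areas can be sharp, but the two dihedral angles that complete its description do not commute. A classical geometry can therefore emerge only in a limit of large spins or of many nodes.

In the wave packets of Rovelli and Speziale \cite{rs}, and in coherent intertwiners \cite{ls}, the angles have variances of order $1/J$, where $J$ is the scale of the areas. Terno \cite{terno} constructed a positive operator-valued measure (POVM) that estimates both angles with this accuracy. He then subdivided a tetrahedron, reducing the areas by a factor $K$, and averaged the outcomes over the $N\simeq K^{3/2}/3$ cells that are similar to it. The resulting uncertainty is of order $1/(NJ)\propto K^{-3/2}$, and he asked whether exponential convergence is possible. Entangled intertwiners were later used to glue neighboring polyhedra, but in these Bell-network states the angle fluctuations stay finite at large spins \cite{bell}. We know of no improvement on the rate $1/(NJ)$.

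Here we find the optimal rate for these averaged angles. About half of the similar cells are mirror images of the parent, and the commutator of the angles changes sign under reflection. It cancels in the average, and the accuracy is then limited by double commutators. The smallest mean square error is asymptotically
\be
\Lambda\left(\tfrac12|\nabla G|\right)^{2/3}(NJ)^{-4/3},\qquad \Lambda\approx0.57,
\ee
where $G$ is the Gram determinant of three unit normals. The result is uniform in $N$. Two tetrahedra already beat the inverse area law, and under subdivision $K^{-3/2}$ improves to $K^{-2}$.

Several ingredients come from other fields. Cancellation of commutators between oppositely polarized systems is used to entangle atomic ensembles and to evade back-action \cite{epr}, and such states can be prepared by measurement and feedback \cite{feed}. The closest precedent for our exponent is planar squeezing: two components of a spin $s$ have a minimal total variance proportional to $s^{2/3}$ \cite{planar}, with a numerically fitted coefficient $0.5695$ \cite{dsw}. That problem is equivalent to ours when all faces have spin $\frac12$. At large spins the angles do not close into a fixed Lie algebra, and a different argument is needed. We compare them with a particle in a magnetic field that vanishes on a line, a model due to Montgomery \cite{mont}. The use of higher commutators follows the theory of hypoelliptic operators \cite{hor}.

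Section~II sets up the problem. Section~III states the main result and proves the lower bound, Sec.~IV constructs states that reach it, and Sec.~V gives the measurement. The shape of maximal volume is treated in Sec.~VI and the subdivision in Sec.~VII. Two standard semiclassical estimates are derived in Appendices A and B.

\section{Single tetrahedra and their aggregates}

A classical tetrahedron is described by area vectors $\bJ_i=J_i\bn_i$ that sum to zero, where $\bn_i$ are the unit normals. The areas need not be equal, and we put $J\equiv J_2$. Define
\be
x=\bn_1\cdot\bn_2,\qquad y=\bn_2\cdot\bn_3,\qquad c=\bn_1\cdot\bn_3,\qquad u=-\bn_1\cdot(\bn_2\times\bn_3).
\ee
At fixed areas the shape is $z=(x,y)$, since closure gives
\be
2J_1J_3\,c=J_4^2-J_1^2-J_2^2-J_3^2-2J_1J_2\,x-2J_2J_3\,y. \label{clos}
\ee
The squared volume is proportional to $|u|$, and
\be
u^2=G(x,y)\equiv1-x^2-y^2-c^2+2xyc.
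\ee
We write $u_0=\sqrt G$. The point reflection $\bn_i\to-\bn_i$ preserves $z$ and reverses $u$, so each shape has two orientations, $u=\pm u_0$.

With the Poisson bracket of angular momenta multiplied by $J$,
\be
\{x,y\}=u,\qquad \{x,u\}=\tfrac12\partial_yG,\qquad \{y,u\}=-\tfrac12\partial_xG. \label{pb}
\ee
The size of the double brackets is thus
\be
w\equiv\tfrac12|\nabla G|.
\ee
The Gram matrix is affine in $z$, and $\log\det$ is strictly concave on positive matrices. Hence among non-degenerate shapes $w$ vanishes only at the shape of maximal volume. For equal areas $G=-2(1+x)(1+y)(x+y)$, and this is the regular tetrahedron, $x=y=-\frac13$.

The quantum tetrahedron with spins $j_i$ has the intertwiner space $\ch_0$ as its Hilbert space. We set $J_i=\sqrt{j_i(j_i+1)}$ and $\hat\bn_i=\hat\bJ_i/J_i$, and define $\hat x,\hat y,\hat c,\hat u$ by the same formulas. They satisfy Eq.~(\ref{clos}) on $\ch_0$, and $[\hat x,\hat y]=i\hat u/J$. The quantum bracket is $-iJ[\,\cdot\,,\cdot\,]$.

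Throughout, $C$ and $O(\cdot)$ denote bounds that are independent of $J$ and of the number of tetrahedra. For operators they refer to the norm. They are uniform when the area ratios and the shape range over a compact set of non-degenerate tetrahedra, on which $w>0$ in Secs.~III--V.

We need two facts. First, let $\hat A$ be an iterated bracket of $\hat x$ and $\hat y$ with a fixed number $k$ of entries, and let $A$ be its classical value at $(x,y,u)$. Then for every unit vector $\psi$
\be
\|(\hat A-A)\psi\|\le C\left(\|(\hat x-x)\psi\|+\|(\hat y-y)\psi\|+\|(\hat u-u)\psi\|+1/J\right), \label{symb}
\ee
and the term with $\hat u$ can be omitted if $k$ is odd (Appendix A). Second, for large $J$ there are unit vectors $\omega_\pm(z)\in\ch_0$, continuous in $z$, with
\be
\|(\hat x-x)\omega_\pm\|+\|(\hat y-y)\omega_\pm\|+\|(\hat u\mp u_0)\omega_\pm\|\le CJ^{-1/2} \label{pack}
\ee
(Appendix B).

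Now take $N$ tetrahedra with the same four spins and with prescribed orientations $\sigma_a=\pm1$. Let $N_\pm$ be the numbers of each kind, and put
\be
\eta=\frac{|N_+-N_-|}{N},\qquad h=\frac1{NJ}.
\ee
As in \cite{terno}, the shape of the aggregate is given by the averages $\bar x=N^{-1}\sum_a\hat x_a$ and $\bar y=N^{-1}\sum_a\hat y_a$. Their mean square error about a classical shape $z$ is
\be
D=\la X^2+Y^2\ra,\qquad X=\bar x-x,\qquad Y=\bar y-y.
\ee
It bounds the product of uncertainties, $\Delta\bar x\,\Delta\bar y\le D/2$, but unlike the product it is not made trivial by an eigenstate of one angle.

A small $D$ does not by itself describe a geometry. The totally antisymmetric state of $N=\dim\ch_0$ tetrahedra is an eigenstate of both averages, although each tetrahedron is maximally mixed. We therefore ask that the cells resemble $z$, in the sense that the \emph{spread} $\epsilon$, defined by
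\be
\epsilon^2=\frac1N\sum_a\left\la(\hat x_a-x)^2+(\hat y_a-y)^2+(\hat u_a-\sigma_au_0)^2\right\ra, \label{spread}
\ee
is small. It need not tend to zero with $N$, and no other restriction is placed on the state.

By an \emph{average} we mean an operator $N^{-1}\sum_a\hat A_a$, where each $\hat A_a$ is an invariant polynomial in the normals of the $a$th tetrahedron, with bounded degree and coefficients. The bracket $\{A,B\}\equiv[A,B]/ih$ of two averages is the average of the single-tetrahedron brackets. It is again an average, and its norm is $O(1)$. Taylor's formula gives
\be
e^{-isF/h}Ae^{isF/h}=A+s\{F,A\}+\tfrac12s^2\{F,\{F,A\}\}+\dots, \label{taylor}
\ee
where truncation after $s^k$ leaves a remainder $O(|s|^{k+1})$. Several conjugations are expanded one at a time, since each preserves the norm of the earlier remainders. We write
\be
U=\{X,Y\}=\frac1N\sum_a\hat u_a,\qquad \tilde U=\frac1N\sum_a\sigma_a\hat u_a,\qquad R(s)=e^{isX/h},\qquad S(t)=e^{itY/h}.
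\ee

In a product state the variances add, and Robertson's inequality for each tetrahedron gives $D\ge(h/N)\sum_a|\la\hat u_a\ra|$. Therefore
\be
D\ge h\la\tilde U\ra\ge h(u_0-\epsilon). \label{sql}
\ee
By linearity this holds for all separable states. If all orientations agree, then $\tilde U=\pm U$ and it holds for entangled states too. Any improvement on the rate $1/(NJ)$ requires both entanglement and mirror images.

\section{The optimal error}

Let $\Lambda$ be the largest number such that
\be
-\frac{d^2}{d\tau^2}+\Big(\frac{\tau^2}2-\alpha\Big)^2\ge\Lambda \label{mont}
\ee
on $L^2(\mathbb R)$ for all real $\alpha$. It is positive and is attained at a unique $\alpha$. The published values are $\Lambda\approx0.57$ and $\alpha\approx0.35$ \cite{mont,hp}.

Our main result is the following. \emph{Suppose that $w>0$, and let $D_{\min}(\epsilon)$ be the minimum of $D$ over all states with spread at most $\epsilon$. For every $\kappa>0$ there is an $\epsilon_0>0$ such that, for each $0<\epsilon\le\epsilon_0$,}
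\be
\left|\frac{D_{\min}(\epsilon)}{h^{4/3}}-\Lambda w^{2/3}\right|\le\kappa \label{main}
\ee
\emph{whenever $J$ is large enough and $\eta$ is small enough. None of the thresholds depends on $N$.} It covers both a pair of large tetrahedra and the limit $N\to\infty$ at fixed large spins.

In this Section we prove the lower bound. It holds for any $\eta$ and does not use the last term of Eq.~(\ref{spread}). By purification we may take the state to be a vector $\psi$.

Put $W=\{X,U\}$ and $W'=\{Y,U\}$. A rotation of the pair $(X,Y)$ preserves $D$, $\epsilon$ and $U$, and rotates $(W,W')$. By Eq.~(\ref{pb}) it can be chosen to make the classical values of $(W,W')$ equal to $(w,0)$. We use these rotated coordinates here and in Sec.~IV. Averaging Eq.~(\ref{symb}) over the tetrahedra gives
\be
\delta\equiv\|(W-w)\psi\|+\|W'\psi\|\le C(\epsilon+1/J). \label{delta}
\ee

Consider the vector-valued function $\Psi(s,t)=S(t)R(s)\psi$, and let $r^2=s^2+t^2$. From Eq.~(\ref{taylor}),
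\begin{align}
-ih\partial_s\Psi&=SR\,X\psi, \label{ds}\\
-ih\partial_t\Psi&=SR\left[Y+sU+\tfrac12s^2W+O(r^3)\right]\psi,\\
U\Psi&=SR\left[U+sW+tW'+O(r^2)\right]\psi.
\end{align}
The term $sU\psi$ need not be small, so we absorb it into a covariant derivative,
\be
\Pi=-ih\partial_t-sU+\tfrac12ws^2.
\ee
Then
\be
\Pi\Psi=SR\left[Y-\tfrac12s^2(W-w)-stW'+O(r^3)\right]\psi. \label{dt}
\ee

For any smooth vector-valued $\Phi(s,t)$ of compact support, in the norm of $L^2(\mathbb R^2)$,
\be
\|h\partial_s\Phi\|^2+\|\Pi\Phi\|^2\ge\Lambda w^{2/3}h^{4/3}\|\Phi\|^2. \label{mag}
\ee
To see this, decompose $\Phi$ in an eigenbasis of $U$ and take the Fourier transform in $t$. On a component with the eigenvalue $\mu$, the operator $\Pi$ becomes multiplication by $\frac12w(s-\mu/w)^2$ plus a constant. The substitution $s=\mu/w+(h/w)^{1/3}\tau$ then reduces Eq.~(\ref{mag}) to Eq.~(\ref{mont}).

Take $\Phi=f\Psi$, where $f$ is a smooth function supported in $r\le L$, with $\|f\|=1$ and $\|\nabla f\|\le C/L$. By Eqs.~(\ref{ds}) and (\ref{dt}), the pair $(-ih\partial_s\Phi,\Pi\Phi)$ is the sum of $f\,(SRX\psi,SRY\psi)$, which has the norm $\sqrt D$, and an error. The triangle inequality gives
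\be
\Lambda^{1/2}w^{1/3}h^{2/3}\le\sqrt D+C\left(h/L+\delta L^2+L^3\right).
\ee
Choose $L=(h/\gamma)^{1/3}$ with $\gamma=\epsilon+J^{-1/4}$. Since $\delta\le C\gamma$ and $h\le1/J\le\gamma^4$, each of the three errors is $O(h^{2/3}\gamma^{1/3})$. Hence every state satisfies
\be
\sqrt D\ge h^{2/3}\left[\Lambda^{1/2}w^{1/3}-C\left(\epsilon+J^{-1/4}\right)^{1/3}\right], \label{lower}
\ee
which is the lower half of Eq.~(\ref{main}).

\section{Optimal states}

To prove the upper half we start from a product of wave packets, apply a joint filter for $X$ and $Y$, and displace the result back to $z$.

Let $\nu_\pm=N_\pm/N$, let $\mathbf e$ be the unit vector along $\nabla G(z)$, and put
\be
\Omega=\omega_+(z_+)^{\otimes N_+}\otimes\omega_-(z_-)^{\otimes N_-},\qquad z_\pm=z'\pm\nu_\mp\lambda\mathbf e.
\ee
The parameters $(z',\lambda)$ range over a cube of half-side $\beta$ centered at $(z,0)$. Using Eq.~(\ref{pack}) and $|\nabla\sqrt G|=w/u_0$, we find
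\be
(\la X\ra,\la Y\ra)=z'-z+O(J^{-1/2}),\qquad \la U\ra=\frac{\lambda w}{2u_0}+O(\eta+\beta^2+J^{-1/2}).
\ee
Take $\beta=C_0(\eta+J^{-1/2})$ with a large constant $C_0$. For small $\eta$ and large $J$, each of these three continuous functions has opposite signs on its own pair of opposite faces of the cube. By the Poincar\'e--Miranda theorem \cite{pm} they have a common zero, and we fix $\Omega$ there. Variances add in a product state, so with $\tilde u=\la\Omega|\tilde U|\Omega\ra$ and with $\delta$ as in Eq.~(\ref{delta}),
\begin{align}
\|X\Omega\|+\|Y\Omega\|+\|U\Omega\|+\|(\tilde U-\tilde u)\Omega\|&\le C\sqrt h, \label{om1}\\
\epsilon(\Omega)+\delta(\Omega)+|\tilde u-u_0|&\le C\beta. \label{om2}
\end{align}

Let $f$ be a smooth function supported in $r\le L$, with $\|f\|=1$. For $\xi\in\mathbb R^2$ define the filter
\be
M_\xi=\frac1{2\pi h}\int f(s,t)\,e^{-i(s\xi_1+t\xi_2)/h}R(s)S(t)\,ds\,dt.
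\ee
Plancherel's theorem shows that $\|M_\xi\Omega\|^2$ is a probability density. Let $\EE$ denote the mean with respect to it, and let $\psi_\xi$ be the normalized vector $M_\xi\Omega$. The same theorem gives, for any operator $A$,
\be
\EE\|A\psi_\xi\|^2=\int|f|^2\,\|ARS\,\Omega\|^2\,ds\,dt. \label{planch}
\ee

Let $D_\xi=\|(X-\xi_1)\psi_\xi\|^2+\|(Y-\xi_2)\psi_\xi\|^2$, and put $Z=S^\dagger R^\dagger YRS-Y$. We have $XRS=-ih\partial_s(RS)$ and $YRS=-ih\partial_t(RS)+RSZ$. Integration by parts and Plancherel's theorem yield the exact formula
\be
\EE D_\xi=\int\left(|h\partial_sf|^2+\|(ih\partial_tf+fZ)\Omega\|^2\right)ds\,dt. \label{exact}
\ee
Since $Z=sU+stW'+\frac12s^2W+O(r^3)$, Eqs.~(\ref{om1}) and (\ref{om2}) give
\be
\left\|\left(Z-\tfrac12ws^2\right)\Omega\right\|\le C\left(L\sqrt h+L^2\beta+L^3\right). \label{Zest}
\ee

Fix $0<\kappa<1$. From now on the constants may depend on it. There is a normalized smooth $f_0(s,t)$ of compact support with
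\be
\|\partial_sf_0\|^2+\|(i\partial_t+\tfrac12s^2)f_0\|^2\le\Lambda+\kappa.
\ee
Indeed, one can multiply a truncated minimizer of Eq.~(\ref{mont}) in the variable $s$ by $e^{i\alpha t}$ and by a slowly varying cutoff in $t$. Set $f(s,t)=\ell^{-1}f_0(s/\ell,t/\ell)$ with $\ell=(h/w)^{1/3}$, so that $L=O(h^{1/3})$. Then Eqs.~(\ref{exact}) and (\ref{Zest}) give
\be
(\EE D_\xi)^{1/2}\le h^{2/3}\left[(\Lambda+\kappa)^{1/2}w^{1/3}+C(\beta+h^{1/6})\right]. \label{ED}
\ee

We also need to control the outcome and the other observables. From $S^\dagger XS=X-tU+O(t^2)$ and Eq.~(\ref{Zest}), both $\|XRS\,\Omega\|$ and $\|YRS\,\Omega\|$ are $O(\sqrt h)$. Moreover $|\xi|^2\le2(D_\xi+\|X\psi_\xi\|^2+\|Y\psi_\xi\|^2)$. Conjugation by $RS$ changes any average by $O(L)$, including the one that defines $\epsilon^2$. Hence Eq.~(\ref{planch}) gives
\be
\EE|\xi|^2\le Ch,\qquad
\EE\left(\|U\psi_\xi\|^2+\|(\tilde U-\tilde u)\psi_\xi\|^2\right)\le Ch^{2/3},\qquad
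\EE\,\epsilon^2(\psi_\xi)\le C(\beta^2+h^{1/3}). \label{aux}
\ee
By Markov's inequality these three bounds hold for individual outcomes, with larger constants, on a set of probability at least $1-\kappa$. This set contains an outcome with $D_\xi\le\EE D_\xi/(1-\kappa)$, and we fix it.

It remains to remove the offset $\xi$. Let $\tilde X$ and $\tilde Y$ be obtained from $X$ and $Y$ by inserting the signs $\sigma_a$ into the sums. Then $\{\tilde X,Y\}=-\{\tilde Y,X\}=\tilde U$ and $\{\tilde X,X\}=\{\tilde Y,Y\}=0$. The unitary
\be
T=\exp\left[i(\xi_1\tilde Y-\xi_2\tilde X)/\tilde uh\right]
\ee
therefore satisfies $T^\dagger XT=X-\xi_1\tilde U/\tilde u+O(|\xi|^2)$ and $T^\dagger YT=Y-\xi_2\tilde U/\tilde u+O(|\xi|^2)$. In the state $\psi=T\psi_\xi$,
\be
\sqrt D\le\sqrt{D_\xi}+\frac{|\xi|}{\tilde u}\,\|(\tilde U-\tilde u)\psi_\xi\|+C|\xi|^2. \label{feed}
\ee
The last two terms are $O(h^{5/6})$. Since $T$ changes any average by $O(\sqrt h)$, we obtain
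\begin{gather}
\sqrt D\le h^{2/3}\left[\Big(\frac{\Lambda+\kappa}{1-\kappa}\Big)^{1/2}w^{1/3}+C(\beta+h^{1/6})\right], \label{upper}\\
\epsilon^2(\psi)\le C(\beta^2+h^{1/3}),\qquad \|U\psi\|\le Ch^{1/3}. \label{upper2}
\end{gather}
Both $\beta$ and $h\le1/J$ tend to zero when $J\to\infty$ and $\eta\to0$, uniformly in $N$. As $\kappa$ is arbitrary, this completes the proof of Eq.~(\ref{main}).

\section{Joint POVM and its accuracy}

So far $D$ has referred to separate measurements of the two averages. We now show that they can be read together at the same rate. We return to the unrotated $x$ and $y$.

A POVM $E(d\xi)$ on the plane is unbiased if its first moment operators are $\bar x$ and $\bar y$. The averaged measurement of \cite{terno} is an example, because each of its spin coherent state factors has the first moment $\hat\bJ_i$. Denote the mean square error of the outcome about $z$ by $D_E$. Positivity of $\int(\xi_1-\bar x)E(d\xi)(\xi_1-\bar x)$, and of its analog for $\bar y$, gives
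\be
D_E\ge D. \label{DE}
\ee
Thus Eq.~(\ref{lower}) constrains every unbiased measurement, however collective.

To reach this rate, first measure $\bar x$ with Gaussian noise, using the Kraus operators
\be
k(\xi_1)=(2\pi h^{4/3})^{-1/4}\exp\left[-(\bar x-\xi_1)^2/4h^{4/3}\right].
\ee
The outcome has the mean $\la\bar x\ra$, and the noise adds $h^{4/3}$ to its variance. The disturbance of any observable $A$ is given by
\be
\int k(\xi_1)Ak(\xi_1)\,d\xi_1=\EE_s\left[R^\dagger(s)AR(s)\right], \label{chan}
\ee
where $s$ is a centered Gaussian variable of variance $h^{2/3}/4$. This is checked by comparing matrix elements in an eigenbasis of $\bar x$.

In the eigenbasis $|l\ra$ of $\hat x$ the operator $\hat y$ is tridiagonal (Appendix B). A step from $l-1$ to $l$ in one tetrahedron changes $\bar x$ by $hl/J_1$. Hence Eq.~(\ref{chan}) multiplies the corresponding matrix element of $\hat y_a$ by $\exp(-h^{2/3}l^2/8J_1^2)$. Define $\hat y'$ by dividing the off-diagonal elements of $\hat y$ by these factors. Since $l/J_1$ is bounded, $\hat y'=\hat y+O(h^{2/3})$. The second step is a projective measurement of the average $\bar y'$, with projectors $P(d\xi_2)$. The resulting POVM,
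\be
E(d\xi)=k(\xi_1)P(d\xi_2)k(\xi_1)\,d\xi_1,
\ee
is gauge invariant, exactly unbiased and independent of the shape $z$.

Its error is $D_E=\|X\psi\|^2+h^{4/3}+\EE_s\|(\bar y'-y)R(s)\psi\|^2$. By Eq.~(\ref{taylor}),
\be
\|(\bar y'-y)R(s)\psi\|\le\|Y\psi\|+|s|\,\|U\psi\|+C(s^2+h^{2/3}).
\ee
On the states of Sec.~IV, Eqs.~(\ref{upper}) and (\ref{upper2}) now give
\be
D_E\le C\left(D+h^{4/3}+h^{2/3}\|U\psi\|^2\right)\le C'h^{4/3}. \label{povm}
\ee
The measurement is therefore optimal up to a constant factor.

\section{Faster convergence at maximal volume}

At the shape of maximal volume $w=0$, and the rate is set by a bracket with five entries. \emph{For any area ratios, all states with small enough spread about this shape satisfy}
\be
D\ge C^{-1}h^{8/5} \label{reg}
\ee
\emph{when $J$ is large enough. For equal spins and $N_+=N_-$ there are states with $D\le Ch^{8/5}$ and $\epsilon^2\le C(J^{-1}+h^{1/5})$.} The thresholds and constants are again independent of $N$.

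We begin with the lower bound. Let $B=\{Y,\{X,\{X,U\}\}\}$. By Eq.~(\ref{pb}) its classical value is
\be
b=-\tfrac14\,\partial_xG\,\partial_y^2G-\tfrac12\,G\,\partial_x\partial_y^2G.
\ee
Equation~(\ref{clos}) gives $\partial_x\partial_y^2G=-4J_2/J_1$, so at maximal volume $b=2GJ_2/J_1>0$. By Eq.~(\ref{symb}), $\|(B-b)\psi\|\le C(\epsilon+1/J)$.

With $R=R(r)$ and $S=S(r)$, form the group commutators
\be
g_1=S,\qquad g_{n+1}=Rg_nR^{-1}g_n^{-1}\quad(n=1,2,3),\qquad g=Sg_4S^{-1}g_4^{-1}.
\ee
The unitary $g$ has 46 factors $R^{\pm1},S^{\pm1}$. Each of them moves $\psi$ by at most $r\sqrt D/h$, and so
\be
\|(g-1)\psi\|\le46\,r\sqrt D/h.
\ee
The generator $H(r)=-ih\,g^{-1}\partial_rg$ is a sum of 46 conjugates of $\pm X$ and $\pm Y$. By Eq.~(\ref{taylor}) it differs from its Taylor polynomial of degree four by a uniform $O(r^5)$. The Baker--Campbell--Hausdorff formula shows that the expansion of $\log g$ starts with $ir^5B/h$, so this polynomial is $5r^4B$. Integrating over $r$, we get $\|g-e^{ir^5B/h}\|\le Cr^6/h$.

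Now choose $r^5=\pi h/b$, so that $e^{ir^5b/h}=-1$. Then
\be
2\le46\,r\sqrt D/h+\pi\|(B-b)\psi\|/b+Cr.
\ee
For small $\epsilon$ and large $J$ the last two terms add up to less than 1. Hence $\sqrt D\ge h/46r$, which is Eq.~(\ref{reg}).

For the upper bound let the spins be equal, so that $\hat x+\hat y+\hat c=-1$. Let $\omega$ be the eigenvector of $\hat u$ with the largest eigenvalue $\tilde u$. In the basis $|l\ra$ the matrix of $\hat u$ is imaginary and tridiagonal, with nonzero off-diagonal elements. Its spectrum is therefore simple and symmetric, and $\hat u\omega^*=-\tilde u\omega^*$. The cyclic permutation of the faces $1,2,3$ commutes with $\hat u$ and permutes $\hat x,\hat y,\hat c$. Thus $\la\hat x\ra=\la\hat y\ra=-\frac13$ exactly in $\omega$.

To bound the variances we use a polynomial identity for $G$ on the plane $x+y+c=-1$. By Appendix A its operator form is
\be
\frac{16}{27}-\hat u^2=\frac2{27}\sum_{\rm cyc}(\hat x-\hat y)(4+3\hat c)(\hat x-\hat y)+O(1/J), \label{sos}
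\ee
where the sum runs over cyclic permutations of $\hat x,\hat y,\hat c$, and $1\le4+3\hat c\le7$. On the packet $\omega_+$ of the regular shape the right hand side has the expectation $O(1/J)$. Since $\omega$ maximizes $\la\hat u^2\ra$, it follows that $\sum_{\rm cyc}\|(\hat x-\hat y)\omega\|^2\le C/J$ and $\tilde u=u_0+O(1/J)$. So $\omega$ and $\omega^*$ satisfy Eq.~(\ref{pack}).

We repeat Sec.~IV with $\Omega=(\omega\otimes\omega^*)^{\otimes N/2}$. Now $U\Omega=0$ and $\tilde U\Omega=\tilde u\Omega$. The operators $W$, $W'$, $\{X,\tilde U\}$ and $\{Y,\tilde U\}$ have zero means, because a commutator with $\hat u$ has zero mean in an eigenstate of $\hat u$. Brackets of $\hat x$ and $\hat y$ with four entries are imaginary matrices, so their means cancel between $\omega$ and $\omega^*$. All these averages, as well as $X$ and $Y$, map $\Omega$ to vectors of norm $O(\sqrt h)$.

Take any fixed $f_0$ and scale it to $L=h^{1/5}$. Then
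\begin{align}
\|Z\Omega\|+\|(S^\dagger XS-X)\Omega\|&\le C(L^2\sqrt h+L^4)\le Ch^{4/5},\\
\|(\tilde U-\tilde u)RS\,\Omega\|&\le C(L\sqrt h+L^2)\le Ch^{2/5}.
\end{align}
Equation~(\ref{exact}) gives $\EE D_\xi\le Ch^{8/5}$. As before, Eq.~(\ref{planch}) gives $\EE|\xi|^2\le Ch$, $\EE\|(\tilde U-\tilde u)\psi_\xi\|^2\le Ch^{4/5}$ and $\EE\epsilon^2\le C(J^{-1}+h^{1/5})$. Choose an outcome that obeys all four bounds up to a constant factor. The last two terms of Eq.~(\ref{feed}) are then $O(h^{9/10})$, and $D\le Ch^{8/5}$ as claimed.

\section{Convergence under subdivision}

In the subdivision of \cite{terno} each tetrahedron is cut into four tetrahedra and an octahedron. Each octahedron is cut into six octahedra and eight tetrahedra. After $n$ steps the areas are reduced by $K=4^n$, and there are
\be
N=\tfrac13\left(8^n+2^{n+1}\right)\simeq\tfrac13K^{3/2}
\ee
tetrahedra similar to the parent. Each of their faces inherits the label of the parallel face of the parent.

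The four children of a tetrahedron keep its orientation. An octahedron is centrally symmetric, so its eight tetrahedra form four mirror pairs. The difference $N_+-N_-$ is therefore multiplied by four at each step. It equals $K$, and $\eta\simeq3K^{-1/2}$ tends to zero. Keep the spins of the cells fixed and large, so that $K$ is proportional to the surface area of the parent. Then Eq.~(\ref{main}) gives
\be
D_{\min}\simeq\Lambda w^{2/3}\left(\frac3J\right)^{4/3}\frac1{K^2}. \label{sub}
\ee
Here the relative error is as small as desired for all large $K$, once $\epsilon$ is small and $J$ is large. By Eq.~(\ref{povm}), the product of the uncertainties of the jointly measured angles is $O(K^{-2})$. This is to be compared with $K^{-3/2}$ in \cite{terno}, which by Eq.~(\ref{sql}) is the best rate of $D$ for separable states.

For a regular parent we average over equal numbers of cells of the two orientations, omitting a vanishing fraction of them. Section~VI then gives the optimal rate $D_{\min}\propto K^{-12/5}$.

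Equations (\ref{lower}), (\ref{DE}) and (\ref{reg}) exclude exponential convergence of the averaged angles at every non-degenerate shape. The requirement that the measurement estimate these angles is essential. If arbitrary decoding is allowed, one can label an orthonormal basis of $\ch_0^{\otimes N}$ by a grid of shapes and obtain an exponentially small error. The outcome is then a stored message, with no relation to the angle operators.

\section{Conclusions}

Mirror images occur naturally in a subdivided tetrahedron, and entangling them with the other cells removes the leading obstruction to a sharp shape. The optimal error of the averaged angles is $\Lambda w^{2/3}(NJ)^{-4/3}$ for a generic shape, and is of order $(NJ)^{-8/5}$ for the regular one. Convergence is faster than for independent cells, but it remains a power law.

The analysis is kinematical and keeps the areas fixed. We have not found the best constant for the joint measurement or for the regular tetrahedron. Averages of nonlinear functions of the angle operators have different double brackets, and their optimal rate remains open.

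\section*{Appendix A}

The components of $\hat\bn_i$ have norm at most 1 and satisfy $-iJ[\hat n_i^a,\hat n_k^b]=\delta_{ik}(J/J_i)\epsilon_{abc}\hat n_i^c$. By the Leibniz rule, the bracket of two polynomials in them is a polynomial with bounded coefficients. When the variables are treated as commuting it becomes the Poisson bracket. Reordering the factors of a polynomial changes it by $O(1/J)$.

An iterated Poisson bracket of $x$ and $y$ with $k$ entries is a rotation-invariant polynomial in $\bn_1,\bn_2,\bn_3$, homogeneous of degree $k+1$. Such invariants are generated by the scalar products and by $u$, whose square is the Gram determinant \cite{weyl}. So the bracket is a polynomial in the scalar products if $k$ is odd, and is $u$ times such a polynomial if $k$ is even. On $\ch_0$ the relations $\hat\bn_i^2=1$ and (\ref{clos}) hold exactly. Hence for some polynomial $P$
\be
\hat A=P(\hat x,\hat y)+O(1/J)\qquad\text{or}\qquad\hat A=P(\hat x,\hat y)\,\hat u+O(1/J),
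\ee
respectively. Expand about the classical values. Every non-constant term is a bounded operator followed on the right by $\hat x-x$, $\hat y-y$ or $\hat u-u$, and the last case does not occur for odd $k$. This proves Eq.~(\ref{symb}), also when $\psi$ is entangled with other systems. The same reordering gives $\hat u^2=G(\hat x,\hat y)+O(1/J)$ and Eq.~(\ref{sos}).

\section*{Appendix B}

Let $|l\ra\in\ch_0$ be the state in which the faces 1 and 2 couple to the spin $l$. Then
\be
\hat x|l\ra=x_l|l\ra,\qquad x_l=\frac{l(l+1)-J_1^2-J_2^2}{2J_1J_2},\qquad
\hat y|l\ra=p_{l+1}|l+1\ra+q_l|l\ra+p_l|l-1\ra.
\ee
With a suitable choice of phases, the three-term recursion for $6j$-symbols \cite{sg} gives
\be
q_l=-\frac{[l(l+1)+J_2^2-J_1^2][l(l+1)+J_3^2-J_4^2]}{4l(l+1)J_2J_3},\qquad
p_l=\frac{F_{12}(l)F_{34}(l)}{4l\sqrt{4l^2-1}\,J_2J_3},
\ee
where $F_{ik}(l)^2=[l^2-(j_i-j_k)^2][(j_i+j_k+1)^2-l^2]$, and $q_0=0$ if $l=0$ occurs. The commutator gives $\la l|\hat u|l-1\ra=-ilp_l/J_1$.

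For a classical shape let $l_0=|\bJ_1+\bJ_2|$. Let $\phi\in(0,\pi)$ be the angle between the components of $\bJ_2$ and $\bJ_3$ orthogonal to $\bJ_1+\bJ_2$. Splitting the two vectors into parallel and orthogonal parts gives
\be
y=q+2p\cos\phi,\qquad u_0=2(l_0/J_1)\,p\sin\phi,
\ee
where $p$ and $q$ are the leading terms of $p_l$ and $q_l$ at $l=l_0$. For a non-degenerate shape $l_0$ is at a distance of order $J$ from the ends of its range. The coefficients $x_l,p_l,q_l$ therefore differ from $x,p,q$ by $O(J^{-1/2})$ when $|l-l_0|\le2\sqrt J$.

Take a nonzero real smooth function $\chi$ supported in $[-1,1]$, and set
\be
\omega_\pm(z)\propto\sum_l\chi\!\left(\frac{l-l_0}{\sqrt J}\right)e^{\mp i\phi l}\,|l\ra.
\ee
These are the packets of \cite{rs} with a compactly supported profile, and they are continuous in $z$. Shifting $l$ by one changes the profile by $O(J^{-1/2})$ in relative norm. Up to errors of this size $\hat x$, $\hat y$ and $\hat u$ act on $\omega_\pm$ as multiplication by $x$, $q+2p\cos\phi$ and $\pm2(l_0/J_1)p\sin\phi$. This is Eq.~(\ref{pack}).

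\end{document}
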